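# Existence, uniqueness and retrograde branches of periodic orbits in Bardeen black holes surrounded by perfect fluid dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Periodic orbits around the Bardeen black hole (BH) in perfect fluid dark matter (PFDM) have been studied numerically for sample values of the magnetic charge $g$ and the dark matter (DM) parameter $\beta\le0$. We treat them analytically for every $(g,\beta)$ that admits a horizon. For each eccentricity $0<e<1$ and each precession number $q>0$, we prove that there is exactly one bound orbit, so each $(z,w,v)$ label with $q>0$ occurs exactly once. This follows from a general criterion on the metric function. The size, energy and angular momentum of each such orbit decrease strictly with $|g|$, and the orbit is more tightly bound than its Schwarzschild counterpart. For $\beta<0$ there is also exactly one non-precessing orbit of each eccentricity, and beyond it lies a band of periodic orbits with $q<0$. These obey $q>-\min\{1/5,\,|\beta|/(2M+|\beta|)\}$, which is asymptotically sharp for small $|\beta|$. Their quadrupole waveforms carry a signature of DM that no choice of mass or magnetic charge can imitate.

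## I. INTRODUCTION

Regular BHs replace the central singularity of general relativity by a smooth core. The earliest example is due to Bardeen [1], and it was later derived from non-linear electrodynamics (NED) [2]. Astrophysical BHs are also expected to be surrounded by DM, for which PFDM [3] is a tractable model. The two ingredients were combined in [4], giving the Bardeen BH surrounded by PFDM (BPFDM BH).

Extreme mass-ratio inspirals (EMRIs) probe such geometries through their bound orbits. Levin and Perez-Giz [5] organized these orbits around the periodic ones, for which the periapsis advance per radial cycle is $2\pi q$ with $q=w+v/z$ rational. Jha [6] computed periodic orbits and waveforms of the BPFDM BH for selected labels, tabulated them for $g,|\beta|\le0.4M$, and inferred trends in $g$ and $\beta$. Related numerical studies cover the pure Bardeen BH [7] and PFDM around Euler–Heisenberg, Kerr and Schwarzschild–de Sitter BHs [8–10].

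Such catalogues do not settle whether a label identifies an orbit. Lim and Yeo [11] labeled Schwarzschild orbits by $q$ and the eccentricity $e$, using elliptic integrals. Yang et al. [12] have since found three distinct orbits with the same $(e,q)$ around a hairy Bardeen BH that satisfies the weak energy condition. Uniqueness therefore needs proof. Monotonicity theorems are known for the period of an oscillator [13] and for the apsidal angle of Newtonian power-law forces [14], but we know of none that covers the present metric. It is also known that extended matter can make the periapsis regress, both in Newtonian gravity [15] and in general relativity, where general formulas exist for quasi-circular orbits [16].

Our aim is to settle existence, uniqueness and the sign of the precession at all eccentricities and for the whole BPFDM BH family. We also prove the dependence of these orbits on the charge, and show that the trend in $\beta$ reported in [6] reverses for small $q$.

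Sec. II establishes the properties of the metric that we need. Sec. III treats the effective potential and circular orbits. Sec. IV contains the main theorems on periodic orbits, Sec. V applies them to waveforms, and Sec. VI concludes. We set $c=G=1$.

## II. BARDEEN BH SURROUNDED BY PFDM

The metric is [4]

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f(r)=1-\frac{2Mr^2}{(r^2+g^2)^{3/2}}+\frac{\beta}{r}\ln\frac{r}{|\beta|}. \tag{1}
$$

We take $M>0$ and $b\equiv-\beta\ge0$, so that the DM density $b/(8\pi r^3)$ is non-negative. Our only other assumption is that $f$ has a positive zero. The largest zero is the horizon $r_h=1/u_h$, which may be extremal.

Let $u=1/r$, let primes denote $d/du$, and define

$$
F(u)=f(1/u),\qquad X=1-F,\qquad A=\frac1F,\qquad \alpha=\frac{uA''}{A'},\qquad P=\frac{2uA'}{A}=\frac{2uX'}{F}. \tag{2}
$$

The uniqueness theorem will use only the following properties on $0<u<u_h$.

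* **(P1)** $A$ is smooth and $A'>0$. As $u\to0$, $A\to1$ and $\alpha\to0$.
* **(P2)** $A'''>0$ and $(uA'')'>0$.
* **(P3)** There are constants $u_*<u_h$ and $\eta>0$ such that $P\ge4$ for $u\ge u_*$, while $\alpha\ge-\eta$ and $uX'\ge\eta X$ for $u\le u_*$.

We show that every BPFDM BH has these properties, with $u_*=2u_h/3$ and $\eta=1/4$. For the Schwarzschild BH they are immediate from $A=1/(1-2Mu)$, so assume $(g,b)\ne(0,0)$. In the rest of this section the unit of length is $r_h$, and we write $x=g^2u^2$ and $\ell=\ln(1/u)$.

### A. Constraints from the horizon

We have $X=X_B-bu\ln(bu)$ with $X_B=2Mu(1+x)^{-3/2}$. Differentiation gives

$$
X_B'=\frac{2M(1-2x)}{(1+x)^{5/2}},\qquad \frac Xu-X'=b+\frac{6Mx}{(1+x)^{5/2}}, \tag{3}
$$

$$
n\equiv-X''=n_B+n_D,\qquad n_B=\frac{6Mg^2u\,(3-2x)}{(1+x)^{7/2}},\qquad n_D=\frac bu. \tag{4}
$$

Put $\mu=X_B(1)$ and $\upsilon=g^2/(1+g^2)$. The horizon conditions $X(1)=1$ and $X'(1)\ge0$ become

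$$
\mu=1+b\ln b,\qquad b+3\mu\upsilon\le1. \tag{5}
$$

Thus $b\le1$ and $\mu>1/2$. The minimum over $b$ of $\frac65\mu-(1-b)$ is $\frac15-\frac65\exp(-\frac{11}6)$, which is positive. Hence $\upsilon\le2/5$, that is,

$$
g^2\le2/3. \tag{6}
$$

It follows that $n>0$, and so $X'=X'(1)+\int_u^1n\,ds$ is positive and at least $b\ell$. Since $\alpha=P-un/X'$, property (P1) follows.

By convexity, $(1-\upsilon)^{-3/2}\le1+3\upsilon$ on $[0,2/5]$, so $2M-\mu\le3\mu\upsilon\le1-b$. Both $X_B'$ and $X_B/u$ are at most $2M$. Therefore

$$
X'\le2(1-b)+b\ell\le\max(2,\ell),\qquad X\le u(1+\ell)\quad\text{for }\ell\ge1. \tag{7}
$$

### B. Convexity of the inverse metric function

For $g\neq0$ we have $u\,[\ln(n_B/u)]'=-\sigma$, where

$$
0\le\sigma\equiv\frac{4x}{3-2x}+\frac{7x}{1+x}\le\frac{25x}{3}\le\frac{50u^2}{9}. \tag{8}
$$

The middle bound holds because $\sigma/x$ is convex on $[0,2/3]$ with end values $25/3$ and $33/5$. Since $50u/9<2/(1-u)$, the function $n_B/[u(1-u)^2]$ is non-decreasing. Using this to bound $n_B(s)$ from below for $s\ge u$ gives

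$$
\int_u^1n_B\,ds\ge\frac{(1-u)(1+3u)}{12u}\,n_B,\qquad \int_u^1(1-s)n_B\,ds\ge\frac{(1-u)^2(1+4u)}{20u}\,n_B. \tag{9}
$$

Taylor's formula gives $(1-u)X'=F+J$, with $J=\int_u^1(1-s)n\,ds\ge0$. A first consequence is

$$
P\ge\frac{2u}{1-u}. \tag{10}
$$

Next, $(F+J)^2\ge4FJ$, together with Eqs. (9) and (10), yields

$$
N\equiv\frac{X'^2}{F}\ge\frac{4J}{(1-u)^2}\ge\Big(1+\frac{2}{5P}\Big)n_B+\rho\,n_D, \tag{11}
$$

where

$$
\rho=\frac{4u(\ell-1+u)}{(1-u)^2}=4\int_0^1\frac{(1-s)\,u\,ds}{u+s(1-u)}\ge\frac{6u}{1+2u}. \tag{12}
$$

The integral shows that $\rho$ increases with $u$. The last bound is Jensen's inequality for the weight $2(1-s)$.

Differentiating $A=1/F$ gives $F^2A''=2N-n$ and $uF^2A'''=-un'+3P(N-n)$. Also $-un'\ge n_D-n_B$ by Eq. (8). Inserting Eq. (11), we find

$$
\begin{aligned}
F^2A''&\ge n_B+(2\rho-1)\,n_D,\\
uF^2A'''&\ge\tfrac15n_B+[1-3P(1-\rho)]\,n_D,\\
F^2(uA'')'&\ge\tfrac65n_B+[2\rho-3P(1-\rho)]\,n_D.
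\end{aligned} \tag{13}
$$

Property (P2) therefore follows from

$$
3P(1-\rho)<\min(1,2\rho), \tag{14}
$$

which we verify on three ranges.

*Range $u\ge1/5$.* Here $\rho\ge\frac54(\ln5-\frac45)>1$, so the left side of Eq. (14) is negative.

*Range $\exp(-2)\le u\le1/5$.* Here $\rho>0.82$. Eq. (7) gives $X'\le2$ and $X<0.522$, so $P<1.7$. The left side of Eq. (14) is below $0.92$, and the right side is $1$.

*Range $\ell\ge2$.* Put $\omega=u\ell/(1-u)$, which lies in $(0,1)$ and decreases with $\ell$. Eqs. (7) and (12) give

$$
P\le\frac{2\omega}{1-\omega},\qquad 1>\rho=4\omega\Big(1-\frac{1-\omega}{\ell}\Big)\ge2\omega(1+\omega).
$$

The inequality $3P(1-\rho)<1$ then follows from

$$
1-\omega-6\omega(1-2\omega-2\omega^2)=(1-4\omega)^2+\tfrac13\omega(1-6\omega)^2+\tfrac23\omega>0.
$$

The inequality $3P(1-\rho)<2\rho$ follows if $4[1-(1-\omega)/\ell](1+2\omega)>3$. This is clear for $\ell\ge4$. For $3\le\ell\le4$ we have $\omega>0.07$, and the left side exceeds $3.14$. For $2\le\ell\le3$ we have $\omega>0.157$, and it exceeds $3.04$. This proves (P2).

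### C. Bounds in the orbital region

Eq. (10) gives $P\ge4$ for $u\ge2/3$. For $u\le2/3$ we have $x\le8/27$, $3\ell>1$ and $(1-u)(1+3u)\ge1$. Eqs. (3) and (9) then give

$$
\frac Xu-X'=b+\frac{u^2(1+x)}{3-2x}\,\frac{n_B}{u}\le b+\frac{28}{117}\,\frac{n_B}{u}\le3b\ell+\frac{n_B}{4u}\le3X'.
$$

Hence $uX'\ge X/4$.

If $b=0$, Eq. (13) shows that $\alpha>0$. If $b>0$, Eqs. (12) and (13) show that $\alpha$ can be negative only for $u<1/10$. At such a point,

$$
-\alpha\le\frac{(1-2\rho)\,b}{X'}\le\frac{1-10u}{\ell}<\frac14,
$$

because $\ell/4+10\exp(-\ell)\ge(1+\ln40)/4>1$. This completes (P3).

A second bound on $\alpha$ is useful for small $b$. The function $uA''$ increases from its limit $-b$ at $u=0$, so $\alpha>-b/A'$. For $u<1/10$, the DM contributions to $X$ and $X'$ are non-negative and $X_B\ge\mu u>u/2$. Thus $A'\ge X_B'(1+2X_B)\ge2M(1-3u^2)(1+u)\ge2M$ there. Throughout the exterior, therefore,

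$$
\alpha\ge-\eta_0,\qquad \eta_0=\min\Big(\frac14,\frac{b}{2M}\Big). \tag{15}
$$

### D. Response to the magnetic charge

Let $\delta=\partial/\partial(g^2)$ at fixed $M$, $b$ and $u$, and take $u\le2/3$. Then

$$
\delta F=\frac{3Mu^3}{(1+x)^{5/2}},\qquad j\equiv\frac{u\,\delta F'}{\delta F}=3-\frac{5x}{1+x}>0,\qquad \frac{u\,\delta F''}{\delta F'}=2-\sigma,\qquad \delta P=-(2j+P)\frac{\delta F}{F}.
$$

From $\alpha=P-un/X'$ and Eqs. (8) and (10),

$$
-\delta\alpha\ge\frac{\delta F'}{X'}\,(P+2-\sigma)\ge\frac{\delta F'}{X'}\Big(2+2u-\frac{50u^2}{9}\Big)>0.
$$

Finally, $\delta A=-A^2\delta F$, and $u\,[\ln(A^2\delta F/u^2)]'=P+j-2\ge1+2u-\frac{10}3u^2>0$. In summary, for $u\le u_*$,

$$
\delta F>0,\qquad \delta F'>0,\qquad \delta P<0,\qquad \delta\alpha<0,\qquad P+j>2,\qquad (\delta A/u^2)'<0. \tag{16}
$$

## III. EFFECTIVE POTENTIAL AND CIRCULAR ORBITS

An equatorial timelike geodesic with specific energy $E$ and angular momentum $L>0$ obeys $\dot r^2=E^2-V_{\rm eff}$, where $V_{\rm eff}=f(1+L^2/r^2)$. With $K=E^2/L^2$ and $k=1/L^2$, this becomes

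$$
\Big(\frac{du}{d\phi}\Big)^2=F\,\Phi,\qquad \Phi(u)=KA(u)-k-u^2. \tag{17}
$$

Circular orbits satisfy $\Phi=\Phi'=0$, so that

$$
K=\frac{2u}{A'},\qquad L^2=\frac{P}{u^2(4-P)},\qquad E^2=\frac{4F}{4-P},\qquad \Phi''=2(\alpha-1). \tag{18}
$$

Both special circular orbits are located by the function $\psi=2(A-1)-uA'$. It vanishes at $u=0$, and its slope $\psi'=A'(1-\alpha)$ is initially positive. It is strictly concave, since $\psi''=-uA'''$, and it is negative for $u\ge u_*$.

### A. Innermost stable circular orbit

Stability means $\alpha<1$, so the innermost stable circular orbit (ISCO) lies at the unique maximum of $\psi$. There is thus a single band of stable circular orbits. Since $\alpha'>0$ at the ISCO and $\delta\alpha<0$, the radius $r_{\rm ISCO}$ decreases strictly with $|g|$.

Along the circular orbits, $K'=2(1-\alpha)/A'$ and $k'=AK'$. Both vanish at the ISCO, so $E$ and $L$ may be varied there at fixed $u$. Eqs. (16) and (18) give $\delta L<0$ and

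$$
\delta\ln E^2=\frac{2(2-P-j)}{4-P}\,\frac{\delta F}{F}<0.
$$

### B. Marginally bound orbit

The condition $E=1$ is equivalent to $\psi=0$, so the marginally bound orbit (MBO) is also unique. There $\psi'<0$ and $\delta\psi=-u^3(\delta A/u^2)'>0$, so $r_{\rm MBO}$ decreases strictly with $|g|$. The same is true of $L_{\rm MBO}^2=(A-1)/u^2$, because this expression is stationary in $u$ at the MBO and $\delta A<0$.

The five charge trends that [6] found numerically for the ISCO and MBO therefore hold for every BPFDM BH.

## IV. PERIODIC ORBITS

By a bound orbit we mean an exterior geodesic that oscillates between two simple turning points, counted up to isometries. We use the standard parametrization [17]

$$
u=\frac{1+e\cos\chi}{p},\qquad u_1=\frac{1-e}{p},\qquad u_2=\frac{1+e}{p},\qquad 0<e<1.
$$

Subscripts 1 and 2 denote values at apoapsis and periapsis, and $\langle\cdot\rangle$ is the average over $0\le\chi\le\pi$. If $\Delta\phi$ is the angle swept in one radial cycle, then $q=\Delta\phi/2\pi-1$. The orbit is periodic exactly when $q$ is rational.

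Let square brackets denote divided differences. By the Hermite–Genocchi formula [18], $A[u_1,u_2]$ is the mean of $A'$ over $[u_1,u_2]$. Likewise, $a\equiv A[u_1,u,u_2]$ is half the mean of $A''(s)$, where $s$ is a convex combination of $u_1,u,u_2$ with weights uniformly distributed on the simplex.

The conditions $\Phi_1=\Phi_2=0$ give

$$
K=\frac{u_1+u_2}{A[u_1,u_2]},\qquad k=KA_1-u_1^2,\qquad \Phi=(u-u_1)(u_2-u)H,\qquad H=1-Ka. \tag{19}
$$

For a bound orbit, Eq. (17) then gives

$$
1+q=\langle y\rangle,\qquad y=\sqrt{A/H}. \tag{20}
$$

### A. Existence and uniqueness

In this subsection $f$ is any metric function with properties (P1)–(P3). We fix $e$ and let $D=-p\,\partial_p$ at fixed $\chi$. Since $Ds=s$, the quantities $Da$ and $Da+a$ are half the means of $sA'''$ and $(sA'')'$. Hence (P2) gives

$$
Da>0,\qquad Da+a>0. \tag{21}
$$

Put $\gamma=D\ln K$. We have $\Phi'_1=(u_2-u_1)H_1$ and $\Phi'_2=-(u_2-u_1)H_2$. Applying $D$ to $\Phi_i=0$ gives $\gamma KA_i-Dk+u_i\Phi'_i=0$ for $i=1,2$, whose solution is

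$$
\gamma=\frac{u_1H_1+u_2H_2}{u_1+u_2},\qquad Dk=\gamma(k+u_1^2)+u_1(u_2-u_1)H_1. \tag{22}
$$

Differentiating $K$ directly in Eq. (19) gives a second expression,

$$
\gamma=1-\frac{\int_{u_1}^{u_2}\alpha A'\,du}{\int_{u_1}^{u_2}A'\,du}. \tag{23}
$$

*The allowed values of $p$.* Since $A'''>0$, the function $H$ decreases strictly with $u$. If $H_2>0$, then $H>0$ on $(0,u_2]$, and letting $u\to0$ in Eq. (19) gives $K-k<0$. So $(p,e)$ describes a bound orbit exactly when $H_2>0$, and then $0<E^2=K/k<1$.

For such an orbit, $\Phi'_2<0$ gives $Ku_2A'_2<2u_2^2<2KA_2$. Thus $P_2<4$ and $u_2<u_*$. Eq. (22) gives $\gamma>0$ and $Dk>\gamma k$, so both $L$ and $E$ increase strictly with $p$.

As $p\to\infty$, property (P1) gives $A\to1$ and $H\to1$ uniformly in $\chi$. Large $p$ is therefore allowed, and $q\to0$. At any zero of $H_2$ we have $\gamma>0$ and $Ka_2=1$, so $DH_2=-\gamma-K\,Da_2<0$. Hence $H_2$ has at most one zero. It does have one, at a value $p_s(e)$, because $H_2>0$ requires $u_2<u_*$. The bound orbits are exactly those with $p>p_s$.

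At $p=p_s$ we have $H=O(\chi^2)$ near periapsis, so $y$ is not integrable. By Fatou's lemma, $q\to\infty$ as $p\downarrow p_s$.

*A differential inequality for $q$.* In the presence of DM, $y$ need not be monotonic in $p$, so we bound $Dy$ in terms of $y$ itself. Let $\hat\gamma=\min(\gamma,\eta)>0$. Eq. (23) and (P3) give $\gamma\le1+\eta$, so $0\le\gamma-\hat\gamma\le1$. A convex combination of the two inequalities (21) gives $Da+(\gamma-\hat\gamma)a>0$. Therefore

$$
-DH=K(Da+\gamma a)>\hat\gamma Ka=\hat\gamma\,(1-H).
$$

Property (P3) also gives $D\ln A=uX'A\ge\hat\gamma XA=\hat\gamma(A-1)$. Combining the two and using the arithmetic–geometric mean inequality,

$$
2D\ln y>\hat\gamma\Big(A+\frac1H-2\Big)\ge2\hat\gamma\,(y-1).
$$

Now multiply by $y/2$ and average. Since $\hat\gamma$ is independent of $\chi$ and $\langle y^2\rangle\ge\langle y\rangle^2$, we obtain

$$
\boxed{\;-p\,\frac{\partial q}{\partial p}>\hat\gamma\,q\,(1+q).\;} \tag{24}
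$$

Thus $\partial_pq<0$ wherever $q\ge0$. Each non-negative level can be crossed only downward, and hence at most once. Together with the two limits of $q$, this proves our main result.

**Theorem 1.** *Let $f$ satisfy (P1)–(P3), as every BPFDM BH does, and let $0<e<1$. The bound orbits of eccentricity $e$ form a single family $p>p_s(e)$, along which $E$ and $L$ increase strictly. Every $q>0$ is attained by exactly one of them, and $q=0$ by at most one. In particular, each label $(z,w,v)$ with $w+v/z>0$ belongs to exactly one periodic orbit of eccentricity $e$, and $p$, $E$ and $L$ decrease strictly as $w+v/z$ increases.*

The criterion applies beyond our model. For example, it covers all Reissner–Nordström BHs, where $A=[(1-r_+u)(1-r_-u)]^{-1}$ has positive Taylor coefficients. The example of [12] lies outside it: that geometry has three marginally stable radii, which forces $A'''$ to change sign.

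### B. Non-precessing and retrograde orbits

We return to the BPFDM BH and first find the sign of $q$ at large $p$. Two integrations by parts in $\chi$ give $\langle a\rangle=\langle A''\sin^2\chi\rangle$. If $\varepsilon=\max_{[u_1,u_2]}(|\alpha|+X)$ is small, then $A'/A[u_1,u_2]=1+O(\varepsilon)$ on the orbit, and Eq. (20) becomes

$$
q=\frac12\langle X\rangle+\Big\langle\frac{\alpha\sin^2\chi}{1+e\cos\chi}\Big\rangle+O(\varepsilon^2). \tag{25}
$$

Here and below the error constants may depend on $e$. We also need

$$
\Big\langle\frac{\sin^2\chi}{1+e\cos\chi}\Big\rangle=\frac1{S_e},\qquad S_e\equiv1+\sqrt{1-e^2}.
$$

If $b=0$, then $A''>0$, so $H<1<A$ and $q>0$ for every bound orbit. If $b>0$, put $\Lambda=\ln(p/b)$. As $p\to\infty$ we have $X'=b\Lambda+O(1)$ and $\alpha=-1/\Lambda+O(\Lambda^{-2})$, so

$$
q=-\frac{1}{S_e\Lambda}+O(\Lambda^{-2})<0.
$$

By Theorem 1, $q$ vanishes at exactly one value $p_0(e)$ and is negative for all $p>p_0$. It tends to zero at both ends of this range, so it has a negative minimum $q_{\min}(e)$.

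*A comparison rule.* To bound $q_{\min}$, write

$$
\Phi=(u_2^2-u_1^2)\,\Theta-(u^2-u_1^2),\qquad \Theta=\frac{A-A_1}{A_2-A_1},\qquad \frac{\Theta''}{\Theta'}=\frac\alpha u.
$$

Let $\tilde A$ be another increasing function, with $\tilde\alpha\le\alpha$ on $[u_1,u_2]$. Then $\tilde\Theta'/\Theta'$ is non-increasing, and both derivatives integrate to one. So $\tilde\Theta-\Theta$ first rises from zero and then falls back to zero. The same argument applies to first-order variations. At fixed turning points, therefore,

$$
\tilde\alpha\le\alpha\ \Longrightarrow\ \tilde H\ge H,\qquad\qquad \delta\alpha\le0\ \Longrightarrow\ \delta H\ge0. \tag{26}
$$

By Eq. (15) we may take $\tilde A=u^{1-\eta_0}$, which is the Newtonian power-law problem studied in [14]. Then

$$
1+q>\langle\tilde H^{-1/2}\rangle=\frac1\pi\int_{u_1}^{u_2}\frac{du}{\sqrt{\tilde Ku^{1-\eta_0}-\tilde k-u^2}}=\frac{1}{\pi(1+\eta_0)}\int_{s_1}^{s_2}\frac{ds}{\sqrt{\tilde Ks-s^2-\tilde ks^{\vartheta}}}, \tag{27}
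$$

where $s=u^{1+\eta_0}$ and $\vartheta=2\eta_0/(1+\eta_0)\in(0,1)$. Here $\tilde k>0$, because $\tilde Ku^{1-\eta_0}-u^2$ is strictly concave, vanishes at $u=0$, and equals $\tilde k$ at both turning points. Since $s^\vartheta$ is concave, the last radicand is at most $(s-s_1)(s_2-s)$. The last integral is thus at least $\pi$, and $1+q>1/(1+\eta_0)$.

*Small DM parameter.* When $M/p$ and $b\Lambda/M$ are small, we may insert $X\simeq2Mu$ and $\alpha\simeq4Mu-b/2M$ in Eq. (25). Keeping track of the errors,

$$
q=\frac{3M}{p}-\frac{b}{2MS_e}+O\!\left[\frac{M^2}{p^2}+\frac{b\Lambda}{M}\Big(\frac Mp+\frac bM\Big)\right]. \tag{28}
$$

The second term is the Newtonian extended-mass shift [15] for a density proportional to $r^{-3}$. Eq. (28) locates the sign change at $p_0$. Evaluating it at $p=M^3/b^2$ bounds $q_{\min}$ from above. The matching lower bound comes from Eq. (27), since the expansion leading to Eq. (25) gives $\langle\tilde H^{-1/2}\rangle=1-\eta_0/S_e+O(\eta_0^2)$. We have proved the following.

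**Theorem 2.** *For a BPFDM BH with $\beta=0$, every bound orbit has $q>0$. For $\beta<0$ and each $0<e<1$, there is exactly one orbit with $q=0$, and all larger orbits have $q<0$. Every value in $(q_{\min}(e),0)$ is attained at least twice. For all $g$ and $e$,*

$$
q>-\min\Big(\frac15,\ \frac{|\beta|}{2M+|\beta|}\Big). \tag{29}
$$

*As $\beta/M\to0^-$ at fixed $e$,*

$$
p_0\sim\frac{6\,(1+\sqrt{1-e^2})\,M^2}{|\beta|},\qquad q_{\min}\sim-\frac{|\beta|}{2M\,(1+\sqrt{1-e^2})}. \tag{30}
$$

Taking $e$ close to 1 in Eq. (30) shows that the leading coefficient $|\beta|/2M$ in Eq. (29) cannot be improved.

Any amount of PFDM thus creates infinitely many periodic orbits with $q=-v/z$. They close after $z$ radial cycles and only $z-v$ revolutions, and Eq. (29) requires $z>5v$. The survey in [6] was restricted to $L\le L_{\rm MBO}$. Bound orbits exist for arbitrarily large $L$, however, since $k\to0$ as $p\to\infty$, and for small $|\beta|$ the retrograde band lies far outside that window.

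### C. Dependence on the magnetic charge and DM

Theorem 1 lets us follow the orbit with given $e$ and $q>0$ as the metric varies. It depends smoothly on the metric because $Dq>0$. Let $\delta$ be any variation of the metric at fixed turning points. The turning-point conditions give

$$
\delta k=\frac{(u_2^2+k)\,\delta F_2-(u_1^2+k)\,\delta F_1}{F_1-F_2},\qquad \delta(E^{-2})=\frac{\delta A_1/u_1^2-\delta A_2/u_2^2}{u_1^{-2}-u_2^{-2}}. \tag{31}
$$

The variation that preserves $(e,q)$ is $\delta+CD$, with $C=-\delta q/Dq$. We showed above that $D$ lowers $p$, $E$ and $L$.

*Magnetic charge.* Take $\delta=\partial/\partial(g^2)$. Eqs. (16) and (26) give $\delta A<0$ and $\delta H\ge0$. So $\delta q<0$ by Eq. (20), and $C>0$. Eqs. (16) and (31) give $\delta L<0$ and $\delta E<0$. Hence $\delta+CD$ lowers $p$, $E$ and $L$.

*DM parameter.* Take $g=0$ and $b>0$. Then $E(e,q)$ depends only on $b/M$, because a rescaling of $u$ leaves $e$, $q$ and $E$ unchanged. Let $\delta$ lower $2M$ at unit rate and also rescale the argument of $F$ at the rate $\zeta=1/X'_1$. Since $X'$ is decreasing, on $[u_1,u_2]$ we have

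$$
\delta X=u(\zeta X'-1)\le0,\qquad \delta X'=\zeta(X'-b)-1<0,\qquad \delta(un)=\zeta b>0.
$$

Therefore $\delta A\le0$, with $\delta A_1=0$ and $\delta A_2<0$. Also $\delta\alpha<0$, because $\alpha=2uX'/F-un/X'$. As before, $\delta q<0$, $C>0$ and $\delta E<0$. So $E(e,q)$ decreases strictly with $b/M$. It tends to the Schwarzschild value $E_{\rm Schw}(e,q)$ as $b\to0$, by the implicit function theorem.

Lowering $|g|$ lowers $f$ and so preserves the horizon. For $g=0$, a horizon exists exactly when $b\le2M$. We may therefore remove first the charge and then the DM without leaving the BH family.

**Theorem 3.** *Fix $0<e<1$ and $q>0$. Throughout the BPFDM BH family, $p$, $E$ and $L$ decrease strictly with $|g|$ at fixed $M$ and $\beta$. For $g=0$, $E$ decreases strictly with $|\beta|/M$. Consequently,*

$$
E(e,q)<E_{\rm Schw}(e,q)\qquad\text{whenever }(g,\beta)\ne(0,0). \tag{32}
$$

The right side of Eq. (32) is independent of the Schwarzschild mass, so the comparison involves no mass convention. The sign of the DM effect on $E$ agrees with Table II of [6], although the text there states the opposite.

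For the orbits with $w\ge1$ studied in [6], adding DM increases the size, the angular momentum and the period. This trend does not extend to all labels. Fix $e$, a value $\beta<0$, and a charge for which the metric is a BH both with and without DM. As $q\downarrow0$, the orbit with DM approaches the finite orbit $p_0(e)$, whereas without DM its size, angular momentum and radial period all diverge. For all $(z,0,1)$ orbits with sufficiently large $z$, DM therefore *decreases* all three.

## V. GRAVITATIONAL WAVES FROM PERIODIC ORBITS

As in [6], we use the kludge approximation [19], in which the exact geodesic is inserted in the flat-space quadrupole formula. For a body of mass $m$ seen face-on at distance $D_L$,

$$
h_++ih_\times=\frac{m}{D_L}\frac{d^2Z}{dt^2},\qquad Z=r^2\exp(2i\phi).
$$

Over one radial period $T=2\pi/\Omega_r$, the function $Z$ is multiplied by $\exp(4\pi iq)$. The signal therefore has the usual line spectrum

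$$
h_++ih_\times=-\frac{m}{D_L}\sum_{\nu\in\mathbb Z}\Omega_\nu^2\,Z_\nu\exp(i\Omega_\nu t),\qquad \Omega_\nu=(\nu+2q)\,\Omega_r. \tag{33}
$$

Suppose that $2q$ is not an integer, which by Eq. (29) is true of every retrograde orbit. Then no $\Omega_\nu$ vanishes, and dividing each line by $\Omega_\nu^2$ recovers $Z$ up to a constant factor. The ratio of the largest to the smallest value of $|Z|$ is $(1+e)^2/(1-e)^2$. Between successive maxima, the phase of $Z$ advances by $4\pi(1+q)$. The waveform thus determines $e$ and $q$ without knowledge of $m$, $M$ or $D_L$.

By Theorem 2, a signal with $q<0$ cannot come from a pure Bardeen BH of any mass or charge. Within the BPFDM family it implies, for every $g$,

$$
\frac{|\beta|}{M}>\frac{2|q|}{1-|q|}. \tag{34}
$$

A signal with $q\le-1/5$ would exclude the family altogether.

The change of period seen in [6] is a less clean signature. For $g=0$ we can write

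$$
f=1-\frac{2\tilde M}{r}-\frac br\ln\frac rM,\qquad \tilde M=M+\frac b2\ln\frac Mb.
$$

Fix $e$ and $q>0$. Since $\partial_pq\ne0$, the orbit differs from the Schwarzschild orbit of mass $\tilde M$ only by relative terms of order $b/M$. Hence

$$
T=T_{\rm Schw}(M)\Big[1+\frac{b}{2M}\ln\frac Mb+O\Big(\frac bM\Big)\Big].
$$

This gives the sign found in [6] for small $b$ at fixed $q$. It also shows that the leading term is indistinguishable from a change of mass.

For small $|\beta|$ the retrograde orbits are wide, so stellar orbits are the more natural probe. The star S2 has $e\simeq0.885$ and $p\simeq5.3\times10^3M$. Eq. (28) then predicts a precession of about $1+6\times10^2\,\beta/M$ times the Schwarzschild value. The measured ratio $1.10\pm0.19$ [20] suggests $|\beta|/M\lesssim5\times10^{-4}$ at two standard deviations for $\beta<0$. This is an estimate from the secular shift, not an orbital fit.

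The expansion behind Eq. (28) also holds for $\beta>0$, with $-b$ replaced by $\beta$, and the same estimate gives $\beta/M\lesssim8\times10^{-4}$. The much weaker limit $\beta/M<0.18$ in [10] comes from a precession formula that lacks this $p$-independent term.

## VI. CONCLUSIONS

We have shown that properties (P1)–(P3) of the metric function imply the differential inequality (24), and that the existence of a horizon guarantees these properties for the BPFDM metric. As a result, every label with $q>0$ is realized by exactly one orbit at each eccentricity, up to and including extremal BHs.

This makes the comparison of orbits across the family well defined. Magnetic charge shrinks every such orbit and lowers its energy and angular momentum. Any non-zero charge or DM makes the orbit more tightly bound than in the Schwarzschild geometry. DM alone produces a non-precessing orbit and a retrograde band, whose depth is bounded by Eq. (29) and is asymptotically proportional to $|\beta|/M$.

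Our comparisons hold the eccentricity fixed, whereas [6] fixes the energy or the position of $L$ between $L_{\rm ISCO}$ and $L_{\rm MBO}$. We have not proved that each value in $(q_{\min},0)$ is attained exactly twice, nor that the period and amplitude of the waveform are monotonic in $g$. The waveform statements rely on the kludge approximation and neglect radiation reaction. Theorems 1–3 concern exact geodesics and do not depend on that approximation.
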